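\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ecc}{ecc}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hX}{\widehat X}
\newcommand{\ddbar}{i\partial\overline\partial}

\begin{document}

\title[A Blaschke--Santal\'o inequality]{A Blaschke--Santal\'o inequality for K\"ahler--Einstein submanifolds of the projective space}
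\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp Blaschke--Santal\'o inequality on the cone over any compact K\"ahler--Einstein submanifold of a projective space, and we show that its extremal sets come from the automorphisms of the submanifold. In particular the classical inequality for circled bodies extends to all complex flag manifolds. We deduce that such a submanifold is homogeneous exactly when a reverse inequality holds up to a constant. We also prove a Lefschetz theorem for its polar divisor, and we show that no multiple of a K\"ahler--Einstein metric on a birationally superrigid Fano manifold of index one is projectively induced. The results hold in every dimension and need no symmetry. They do not settle the conjecture that all these submanifolds are homogeneous.
\end{abstract}

\maketitle

\section{Introduction}

A K\"ahler form $\omega$ on a compact complex manifold $X$ is \emph{projectively induced} if it is the pullback of the Fubini--Study form by an immersion $X\to\PP^s$. When $\omega$ is Einstein, Hulin showed that its Einstein constant $\lambda$ is positive \cite{Hul00}. The known examples are the flag manifolds with their invariant Einstein forms, and no others are expected.

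\begin{conjecture}[{\cite[Conjecture 1.1]{DS}}]\label{conj}
A compact manifold with a projectively induced K\"ahler--Einstein form is a homogeneous K\"ahler manifold.
\end{conjecture}

Di Scala and Sombra verified this for several families of toric manifolds \cite{DS}, and Huang then proved it for all of them \cite{Huang}. Without symmetry assumptions it was proved for surfaces by Caib\u ar and Loi \cite{CL} and for threefolds by Lee \cite{Lee}. Lee also bounded, in every dimension, the weighted orders of vanishing of the polarized volume form, and characterized homogeneity by the case of equality.

\bigskip

We do not prove Conjecture \ref{conj}. Our aim is to establish properties of flag manifolds that follow from its hypothesis alone. The main one is a sharp volume inequality which, to our knowledge, is new even for Grassmannians.

Let $X\subset\PP^s$ be a compact connected K\"ahler--Einstein submanifold of dimension $n\ge1$, contained in no hyperplane. We call it an \emph{Einstein submanifold}. Let $\hX\subset\C^{s+1}$ be the cone over it, and $\langle\cdot,\cdot\rangle$ the standard Hermitian product. In polar coordinates we equip $\hX$ with the measure
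\[
 d\nu=2\lambda\, r^{2\lambda-1}dr\,\frac{d\theta}{2\pi}\,d\mu,
 \qquad\text{where } \mu=\frac{\omega^n}{\int_X\omega^n}.
\]
The unit ball $B=\{z\in\hX\mid |z|\le1\}$ has measure $1$. A \emph{polar pair} is a pair of Borel sets $C,C'\subset\hX$ of positive measure such that
\[
 |\langle z,z'\rangle|\le1\quad\text{for all } z\in C \text{ and } z'\in C'.
\]
Let $\mathcal P$ be the set of positive Hermitian matrices $A$ with $A\hX=\hX$. Here is our main result.

\begin{theorem}\label{thm:main}
Every polar pair on an Einstein submanifold satisfies
\[
 \nu(C)\,\nu(C')\le1.
\]
Equality holds if and only if $C=A^{-1}B$ and $C'=AB$ up to null sets, for some $A\in\mathcal P$.
\end{theorem}

For $X=\PP^n$ this is the Blaschke--Santal\'o inequality \cite{San} for circled bodies in $\C^{n+1}$. It applies as well to the cones of null vectors, of decomposable multivectors and of pure spinors, and to the cone over every flag manifold embedded by a root or a power of its anticanonical bundle.

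We also obtain a stability estimate (Theorem \ref{thm:stab}). It turns the conjecture into a lower bound for volumes in which constants play no role.

\begin{corollary}\label{cor:hom}
For an Einstein submanifold $X$ the following conditions are equivalent:
\begin{enumerate}[leftmargin=*]
\item $X$ is homogeneous,
\item any $z,z'\in\hX$ with $\langle z,z'\rangle=1$ lie in a polar pair with $\nu(C)\nu(C')=1$,
\item there is $c>0$ such that any $z,z'\in\hX$ with $\langle z,z'\rangle=1$ lie in a polar pair with $\nu(C)\nu(C')\ge c$.
\end{enumerate}
\end{corollary}

The same method controls the \emph{polar divisor} $\mathcal D\subset X\times\overline X$, which consists of the pairs of orthogonal points. For a toric manifold this divisor is defined by the Laurent polynomial studied in \cite{DS,Huang}. Let $U$ be its complement and $\Delta\subset U$ the diagonal.

\begin{theorem}\label{thm:lef}
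For an Einstein submanifold we have $\pi_k(U,\Delta)=0$ for all $k<\lambda$.
\end{theorem}

It follows that the Hodge numbers $h^{a,b}(X)$ vanish for $a\ne b$ and $a+b<\lambda$. It also follows that for $\lambda>2$ the components of $\mathcal D$ give a basis of $\Pic(X)$ made of globally generated line bundles, as the fundamental weights do on a flag manifold (Corollary \ref{cor:top}).

Finally we confirm the conjecture on a class of manifolds at the opposite extreme from the toric ones.

\begin{theorem}\label{thm:rigid}
Let $X$ be a birationally superrigid Fano manifold of dimension $n\ge2$ with $\Pic(X)=\Z K_X$. Then $X$ admits no projectively induced K\"ahler--Einstein form.
\end{theorem}

\bigskip

We now describe the strategy. Polarizing the Einstein equation, as in \cite{Hul96,Hul00,Lee}, gives a formula for the determinant of the mixed Hessian of Calabi's diastasis $D$ (Lemma \ref{lem:det}). Given two probability densities on $X$, we use Yau's theorem to realize them as the volume forms of two K\"ahler potentials $a$ and $b$, and we minimize
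\[
 D(x,y)+a(x)+b(y).
\]
At the minimum the Levi form is semipositive. Comparing determinants gives the inequality, and a strong minimum principle gives the case of equality.

Several ingredients have precedents. The diastasis was used to define a complex Legendre transform in \cite{BCKR}. Maximum principles for functions of two points are surveyed in \cite{Bre}, and auxiliary Monge--Amp\`ere equations are the main tool of \cite{GPT}. Lutwak's approach to the classical inequality also passes through a Monge--Amp\`ere equation, the Minkowski problem \cite{Lut}. The closest earlier work is \cite[Theorem 1.2]{Lee}, whose inequality is the asymptotic form of Theorem \ref{thm:main} for weighted polydiscs. Lee treats equality through the concavity of a volume integral along rays of Hermitian norms, and we use that idea in Section \ref{sec:stab}. The valuation in the proof of Theorem \ref{thm:rigid} also appears in \cite{Lee}.

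\bigskip

Section \ref{sec:prelim} collects the facts we need about the diastasis and the automorphisms of $X$. Section \ref{sec:vol} proves Theorem \ref{thm:main} and its stable version. Section \ref{sec:app} contains the applications.

\section{Preliminaries}\label{sec:prelim}

\subsection{Projectively induced forms}

We normalize the Fubini--Study form as $\ddbar\log|z|^2$ and write the Einstein condition as $\rho=\lambda\omega$, where $\rho$ is the Ricci form.

Hulin proved that a germ of K\"ahler--Einstein submanifold of $\PP^s$ extends to a complete one without double points \cite{Hul96}, and that $\lambda>0$ in the compact case \cite{Hul00}. So the image of a compact K\"ahler--Einstein immersion is a Fano submanifold. Fano manifolds are simply connected, hence the immersion is an embedding. After passing to its linear span we obtain an Einstein submanifold $X\subset\PP^s$, which we fix from now on.

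For a $C^2$ function $a$ on $X$ we set $\omega_a=\omega+\ddbar a$. We use Yau's theorem \cite{Yau} in the following form, due to Chen and He \cite{CH}. For $n=1$ it is the solvability of the Poisson equation.

\begin{theorem}\label{thm:yau}
Let $f$ be a positive Lipschitz function on $X$ with $\int_X f\,d\mu=1$. Then there is $a\in C^{2,\alpha}(X)$, for some $\alpha>0$, such that $\omega_a>0$ and $\omega_a^n=f\omega^n$.
\end{theorem}

\subsection{The diastasis}

The \emph{diastasis} \cite{Cal} is the function on $X\times X$ given by
\[
 D([z],[w])=-\log\frac{|\langle z,w\rangle|^2}{|z|^2|w|^2}\in[0,+\infty].
\]
It vanishes exactly on $\Delta$ and is finite exactly on $U$. On $U$ it is real analytic and proper.

Choose holomorphic coordinates and holomorphic lifts $z(x)$ and $w(y)$ near two points of $X$, and set
\[
 P(x,\overline y)=\langle z(x),w(y)\rangle
 \quad\text{and}\quad
 \Omega_{jk}=\frac{\partial^2\log P}{\partial x_j\,\partial\overline y_k}.
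\]
The matrix $\Omega$ does not depend on the lifts. It defines a sesquilinear pairing of $T_xX$ and $T_yX$ for each $(x,y)\in U$, which on the diagonal is the K\"ahler metric. The Levi form of $D$ on $X\times X$ is
\begin{equation}\label{eq:levi}
 (\xi,\eta)\longmapsto|\xi|^2+|\eta|^2-2\operatorname{Re}\Omega(\xi,\eta).
\end{equation}
We write $\|\det\Omega\|$ for the modulus of the determinant of $\Omega$ in unitary frames.

\begin{lemma}\label{lem:det}
We have $\|\det\Omega\|^2=e^{\lambda D}$ on $U$.
\end{lemma}

\begin{proof}
Use the same chart and the same lift in both variables. By the Einstein condition $\log\det\Omega(x,\overline x)+\lambda\log P(x,\overline x)$ is pluriharmonic, so locally it equals $h+\overline h$ with $h$ holomorphic. Polarizing, we get near the diagonal
\[
 \log\det\Omega(x,\overline y)+\lambda\log P(x,\overline y)=h(x)+\overline{h(y)}.
\]
Add these identities at $(x,y)$ and $(y,x)$, and subtract those at $(x,x)$ and $(y,y)$. This gives the statement near $\Delta$. Both sides are real analytic, and $U$ is connected because it is the complement of a divisor in $X\times\overline X$.
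\end{proof}

\subsection{Volumes and automorphisms}

For a continuous function $u$ on $X$ we set
\[
 C_u=\{0\}\cup\{z\in\hX\setminus\{0\}\mid |z|^2e^{u([z])}\le1\}
 \quad\text{and}\quad
 Z(u)=\nu(C_u)=\int_Xe^{-\lambda u}d\mu.
\]
For $g\in\GL(s+1,\C)$ we put $u_g([z])=\log(|gz|^2/|z|^2)$. In particular $C_{u_A}=A^{-1}B$ for $A\in\mathcal P$.

Let $K$ be the identity component of the group of unitary matrices preserving $\hX$, and let $G\subset\GL(s+1,\C)$ be its complexification. It also preserves $\hX$, and it contains the scalars. Write $i\mathfrak p$ for the Lie algebra of $K$.

If $A\in\mathcal P$, the Zariski closure of the group generated by $A$ contains $A^t$ for all $t\in\C$. Hence $\mathcal P=\exp(\mathfrak p)$ and $G=K\mathcal P=\mathcal PK$.

\begin{lemma}\label{lem:aut}
The following properties hold:
\begin{enumerate}[leftmargin=*]
\item if $u$ is smooth and $\omega_u$ is a K\"ahler--Einstein form, then $u=u_A$ for some $A\in\mathcal P$,
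\item for $A\in\mathcal P$ and $u$ continuous we have $\nu(A^{-1}C_u)=Z(u_A)\,\nu(C_u)$,
\item for $A\in\mathcal P$ we have $Z(u_A)Z(u_{A^{-1}})=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Bando and Mabuchi \cite{BM} we have $\omega_u=\psi^*\omega$ with $\psi\in\Aut_0(X)$. By Matsushima \cite{Mat} the group $\Aut_0(X)$ is the complexification of the connected group of holomorphic isometries. By Calabi's rigidity theorem \cite{Cal} these isometries are induced by unitary matrices. Thus $\psi$ is induced by $kA$ with $k\in K$ and $A\in\mathcal P$, and $u-u_A$ is constant. Multiplying $A$ by a positive scalar gives (1).

The form $A^*\omega=\omega_{u_A}$ is Einstein with constant $\lambda$, and so $A^*\mu=e^{-\lambda u_A}\mu/Z(u_A)$. Since $A^{-1}C_u=C_{u\circ A+u_A}$, this gives (2). Taking $C_u=AB$ gives (3).
\end{proof}

\section{The volume product}\label{sec:vol}

\subsection{A two-point estimate}

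\begin{lemma}\label{lem:min}
Let $a$ and $b$ be $C^2$ functions defined near $x_0$ and $y_0$ respectively, with $\omega_b(y_0)>0$. Assume that $D(x,y)+a(x)+b(y)$ has a local minimum at $(x_0,y_0)\in U$. Then $\omega_a(x_0)>0$ and
\[
 \frac{\omega_a^n}{\omega^n}(x_0)\,\frac{\omega_b^n}{\omega^n}(y_0)\ge e^{\lambda D(x_0,y_0)}.
\]
\end{lemma}

\begin{proof}
Let $S$ and $T$ be the matrices of $\omega_a(x_0)$ and $\omega_b(y_0)$ in unitary frames. The Levi form is semipositive at a local minimum, so by \eqref{eq:levi}
\[
 \begin{pmatrix}S&-\Omega\\-\Omega^*&T\end{pmatrix}\ge0.
\]
Since $T>0$, this means that $S\ge\Omega T^{-1}\Omega^*$. The right-hand side is positive definite by Lemma \ref{lem:det}. Taking determinants gives $\det S\det T\ge\|\det\Omega\|^2=e^{\lambda D}$.
\end{proof}

\begin{definition}
The \emph{polar} of a continuous function $v$ on $X$ is
\[
 v^\circ(x)=\max_{y\in X}\big(-D(x,y)-v(y)\big).
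\]
\end{definition}

The function $e^{v^\circ}$ is the maximum of the uniformly Lipschitz functions $e^{-v(y)}e^{-D(\cdot,y)}$, and it is at least $e^{-v}$. Hence $v^\circ$ is Lipschitz.

\subsection{The functional inequality}

\begin{theorem}\label{thm:fun}
Let $u,v$ be Lipschitz functions on $X$ such that
\begin{equation}\label{eq:polar}
 u(x)+v(y)+D(x,y)\ge0\quad\text{for all }x,y\in X.
\end{equation}
Then $Z(u)Z(v)\le1$. Equality holds if and only if $u=u_A$ and $v=u_{A^{-1}}$ for some $A\in\mathcal P$.
\end{theorem}

\begin{proof}
Set $f=e^{-\lambda u}/Z(u)$ and $g=e^{-\lambda v}/Z(v)$. By \eqref{eq:polar} we have
\begin{equation}\label{eq:fg}
 f(x)g(y)\le\frac{e^{\lambda D(x,y)}}{Z(u)Z(v)}\quad\text{for all }x,y\in X.
\end{equation}
Theorem \ref{thm:yau} gives potentials $a,b$ with $\omega_a^n=f\omega^n$ and $\omega_b^n=g\omega^n$. The function
\[
 \Phi(x,y)=D(x,y)+a(x)+b(y)
\]
attains its minimum at a point of $U$. There $f(x)g(y)\ge e^{\lambda D(x,y)}$ by Lemma \ref{lem:min}. Together with \eqref{eq:fg} this proves $Z(u)Z(v)\le1$.

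For $A\in\mathcal P$ the pair $(u_A,u_{A^{-1}})$ satisfies \eqref{eq:polar} by the Cauchy--Schwarz inequality. It attains equality by Lemma \ref{lem:aut}(3).

Conversely assume that $Z(u)Z(v)=1$, and consider the continuous function
\[
 m(x)=\min_{y\in X}\Phi(x,y)=a(x)-b^\circ(x).
\]
We claim that it is constant. Let $\chi$ be a $C^2$ function such that $m-\chi$ has a local minimum at $x_0$, and choose $y_0$ with $m(x_0)=\Phi(x_0,y_0)$. Then $\Phi(x,y)-\chi(x)$ has a local minimum at $(x_0,y_0)$. By Lemma \ref{lem:min} and \eqref{eq:fg}, the form $\omega_{a-\chi}$ is positive at $x_0$ and
\[
 \frac{\omega_{a-\chi}^n}{\omega^n}(x_0)\ge\frac{e^{\lambda D(x_0,y_0)}}{g(y_0)}\ge f(x_0)=\frac{\omega_a^n}{\omega^n}(x_0).
\]
The inequality of arithmetic and geometric means gives $\tr_{\omega_a}\omega_{a-\chi}\ge n$ at $x_0$, that is $\tr_{\omega_a}\ddbar\chi\le0$.

Thus $m$ is a viscosity supersolution for the operator $\tr_{\omega_a}\ddbar$. In holomorphic coordinates this operator is uniformly elliptic and has no lower order terms. By the strong minimum principle \cite[Proposition 4.9]{CC}, the set where $m$ attains its minimum is open. Since $X$ is connected, the claim follows.

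Hence for every $x\in X$ there is $y\in X$ such that $(x,y)$ is a global minimum of $\Phi$. By Lemma \ref{lem:min}, equality holds in \eqref{eq:fg} at this point, and so also in \eqref{eq:polar}. Therefore both $D(\cdot,y)+a$ and $D(\cdot,y)+u$ are minimal at $x$. If $u$ is differentiable at $x$ we deduce
\[
 du(x)=-d_xD(x,y)=da(x).
\]
By Rademacher's theorem the Lipschitz function $u-a$ is constant. So $u$ is a $C^{2,\alpha}$ solution of
\[
 \omega_u^n=e^{-\lambda u}\omega^n/Z(u)\quad\text{with }\omega_u>0.
\]
It is smooth by elliptic regularity, and $\omega_u$ is K\"ahler--Einstein. By Lemma \ref{lem:aut}(1) we have $u=u_A$ with $A\in\mathcal P$.

Finally, evaluating \eqref{eq:polar} at $x=A^{-2}y\in X$ gives $v(y)\ge u_{A^{-1}}(y)$. Since $Z(v)=1/Z(u_A)=Z(u_{A^{-1}})$, these two functions coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Hyperplane sections of $\hX$ have measure zero, so $C$ and $C'$ both span $\C^{s+1}$. As they form a polar pair, both are bounded. Hence
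\[
 v([w])=\log\sup_{z\in C}\frac{|\langle z,w\rangle|^2}{|w|^2}
\]
is a Lipschitz function on $X$, and $C'\subset C_v$.

Set $u=v^\circ$. For $z\in C\setminus\{0\}$ and $y\in X$, the definition of $v$ gives $|z|^2e^{-D([z],y)-v(y)}\le1$. Thus $C\subset C_u$. The pair $(u,v)$ satisfies \eqref{eq:polar}, and so
\[
 \nu(C)\nu(C')\le Z(u)Z(v)\le1.
\]
Equality forces $C=C_u$ and $C'=C_v$ up to null sets, with $u=u_A$ and $v=u_{A^{-1}}$ for some $A\in\mathcal P$. The converse is Lemma \ref{lem:aut}(3).
\end{proof}

\subsection{Stability}\label{sec:stab}

The \emph{eccentricity} of a polar pair is
\[
 \ecc(C,C')=\inf_{A\in\mathcal P}\ \sup_{z\in C}|Az|\ \sup_{z'\in C'}|A^{-1}z'|.
\]

\begin{theorem}\label{thm:stab}
There are $c_0,\delta>0$, depending only on $X\subset\PP^s$, such that every polar pair satisfies
\[
 \nu(C)\nu(C')\le c_0\ecc(C,C')^{-\delta}.
\]
\end{theorem}

\begin{proof}
For a Hermitian matrix $H$ set
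\[
 F(H)=\log Z(u_{e^H})+\log Z(u_{e^{-H}}).
\]
By Theorem \ref{thm:fun} we have $F\le0=F(0)$.

Suppose that $F(H)=0$. Then there is $A\in\mathcal P$ with $|e^Hz|=|Az|$ on $\hX$. By polarization, the Hermitian forms of $e^{2H}$ and $A^2$ agree on $\hX\times\hX$. They are equal because $\hX$ spans $\C^{s+1}$, and so $H\in\mathfrak p$.

Let $\mathfrak p^\perp$ be the orthogonal complement of $\mathfrak p$ among Hermitian matrices for the trace form, and let $\|\cdot\|$ be the operator norm. By compactness there is $\delta_0>0$ such that $F\le-\delta_0$ on the unit sphere of $\mathfrak p^\perp$.

The measures $e^{-\lambda u_{e^{\tau H}}}\mu$, with $\tau\in\C$, define a metric on $-K_X$ that has semipositive curvature on $X\times\C$ and depends only on $\operatorname{Re}\tau$. By Berndtsson's convexity theorem \cite{Ber} the logarithm of their total mass is concave in $\operatorname{Re}\tau$; see also \cite[Section 2.2]{Lee} for a direct computation. Thus $t\mapsto F(tH)$ is concave, and
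\begin{equation}\label{eq:decay}
 F(H)\le\delta_0(1-\|H\|)\quad\text{for all }H\in\mathfrak p^\perp.
\end{equation}

Now let $(C,C')$ be a polar pair and set $N=2s+2$. Consider the ellipsoid of least volume containing the closed convex circled hull of $C$. By uniqueness it is the unit ball of a positive Hermitian matrix $Q$. By John's theorem, its dilate by $N^{-1/2}$ is contained in that hull. Hence
\[
 \langle Qz,z\rangle\le1\ \text{ on }C
 \quad\text{and}\quad
 \langle Q^{-1}z',z'\rangle\le N\ \text{ on }C'.
\]
The space $\mathfrak p$ is a Lie triple system, so Mostow's decomposition \cite{Mos} gives $Q=Ae^{2H}A$ with $A\in\mathcal P$ and $H\in\mathfrak p^\perp$. Therefore
\[
 C\subset A^{-1}C_{u_{e^H}}\quad\text{and}\quad C'\subset\sqrt N\,A\,C_{u_{e^{-H}}}.
\]
By Lemma \ref{lem:aut}(2,3) these inclusions give $\nu(C)\nu(C')\le N^\lambda e^{F(H)}$. They also give $\ecc(C,C')\le\sqrt N\,e^{2\|H\|}$. With \eqref{eq:decay} we obtain the statement for $\delta=\delta_0/2$.
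\end{proof}

\section{Applications}\label{sec:app}

\subsection{Flag manifolds}

Let $X$ be a flag manifold and $L$ an ample line bundle with $c_1(X)=\lambda c_1(L)$. Embed $X$ by $H^0(X,L)$, using a Hermitian product invariant under a transitive compact group. The induced form is invariant and proportional in cohomology to $c_1(X)$, hence Einstein. So Theorems \ref{thm:main} and \ref{thm:stab} apply to the cone of highest weight vectors.

\begin{example}
For the Pl\"ucker embedding of the Grassmannian of $k$-planes in $\C^m$ we have $\lambda=m$, and $\hX$ is the cone of decomposable vectors in $\bigwedge^k\C^m$. Let $N$ be a positive continuous function on $\hX\setminus\{0\}$ with $N(tz)=|t|N(z)$, and set
\[
 N^*(w)=\max_{z\in\hX\setminus\{0\}}\frac{|\langle z,w\rangle|}{N(z)}.
\]
Evaluating both functions on unit vectors, Theorem \ref{thm:main} reads
\[
 \int_XN^{-2m}d\mu\ \int_X(N^*)^{-2m}d\mu\le1.
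\]
Equality holds exactly when $N$ is induced by a Hermitian product on $\C^m$.
\end{example}

\subsection{Homogeneity}

For $z,z'\in\hX$ with $\langle z,z'\rangle=1$, let $\Pi(z,z')\in\End(\C^{s+1})$ be the projector $w\mapsto\langle w,z'\rangle z$. It has norm $|z||z'|$. This construction identifies $U\subset X\times\overline X$ with a closed irreducible subvariety of $\End(\C^{s+1})$, and $\Delta$ with its set of Hermitian points.

The group $G$ is stable under taking adjoints, and
\[
 g\,\Pi(z,z')\,g^{-1}=\Pi\big(gz,(g^*)^{-1}z'\big).
\]
So $G$ acts on $U$ by conjugation.

\begin{proof}[Proof of Corollary \ref{cor:hom}]
Assume (1). By Calabi's rigidity theorem $K$ is transitive on $X$, so $\Delta$ lies in a single $G$-orbit. This orbit is Zariski dense in $U$ because $\Delta$ is totally real of maximal dimension. A Hermitian matrix has minimal Hilbert--Schmidt norm in its conjugacy class, so the orbit is closed by the Kempf--Ness theorem \cite{KN}. Hence it equals $U$.

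Since $G=\mathcal PK$ and $G$ contains the scalars, any $z,z'$ with $\langle z,z'\rangle=1$ can then be written as $z=A^{-1}z_0$ and $z'=Az_0$, with $A\in\mathcal P$ and $z_0\in\hX$ of norm one. They lie in the polar pair $(A^{-1}B,AB)$. This proves (2), which clearly implies (3).

Assume (3). By Theorem \ref{thm:stab} the polar pairs in question have bounded eccentricity. So there is a constant $c_1$ such that every point of $U$ is $G$-conjugate to a projector of norm at most $c_1$.

A $K$-invariant polynomial on $\End(\C^{s+1})$ is $G$-invariant, and hence bounded on $U$. It therefore extends holomorphically to $X\times\overline X$, and so it is constant on $U$. These polynomials separate the orbits of the compact group $K$ in the space of Hermitian matrices. Thus $K$ is transitive on $\Delta\simeq X$, which is (1).
\end{proof}

\subsection{The topology of the polar divisor}

\begin{proposition}\label{prop:index}
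Every critical point of $D$ in $U\setminus\Delta$ has Morse index at least $\lambda$.
\end{proposition}

\begin{proof}
Let $([z],[w])$ be such a point, with $|z|=|w|=1$. Represent unitary frames of the two tangent spaces by orthonormal vectors $e_j\perp z$ and $f_k\perp w$ in $\C^{s+1}$. Then
\[
 \Omega_{jk}=\frac{\langle e_j,f_k\rangle}{\langle z,w\rangle}-\frac{\langle e_j,w\rangle\langle z,f_k\rangle}{\langle z,w\rangle^2}.
\]
The condition $dD=0$ says that $\langle e_j,w\rangle=\langle z,f_k\rangle=0$ for all $j,k$. The matrix $(\langle e_j,f_k\rangle)$ has norm at most one, so every singular value of $\Omega$ is at most $|\langle z,w\rangle|^{-1}=e^{D/2}$.

By Lemma \ref{lem:det} the product of these singular values is $e^{\lambda D/2}$. Since $D>0$, the number $l$ of those exceeding $1$ is at least $\lambda$. By \eqref{eq:levi} the Levi form of $D$ is negative definite on a complex subspace $W$ of dimension $l$.

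Let $q$ be the real Hessian of $D$ and $J$ the complex structure of $X\times X$. Then $q(\xi)+q(J\xi)<0$ for all $\xi\in W\setminus\{0\}$. A real subspace $W'\subset W$ on which $q\ge0$ therefore satisfies $W'\cap JW'=0$, and so $\dim_\R W'\le l$. Hence $q$ has index at least $2l-l=l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lef}]
The function $D\colon U\to[0,\infty)$ is smooth and proper, and its minimum set is the manifold $\Delta$. By \cite[Lemma 22.5]{Mil}, which allows degenerate critical points, $\pi_k(U,\Delta)$ vanishes whenever $k$ is smaller than the index of every other critical point. We conclude with Proposition \ref{prop:index}.
\end{proof}

Let $\mathcal D_1,\dots,\mathcal D_t$ be the irreducible components of $\mathcal D$, and let $L_i$ be the restriction of $\mathcal O(\mathcal D_i)$ to a fiber $X\times\{y\}$. It does not depend on $y$, because $\Pic(X)$ is discrete.

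\begin{corollary}\label{cor:top}
For an Einstein submanifold $X$ the following properties hold:
\begin{enumerate}[leftmargin=*]
\item $h^{a,b}(X)=0$ whenever $a\ne b$ and $a+b<\lambda$,
\item the line bundles $L_i$ are globally generated,
\item if $\lambda>2$, then $L_1,\dots,L_t$ is a basis of $\Pic(X)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:lef} the restriction $H^k(U,\Z)\to H^k(\Delta,\Z)$ is injective for $k<\lambda$, and the same holds with complex coefficients. Let $p_1\colon U\to X$ and $p_2\colon U\to\overline X$ be the projections. They coincide on $\Delta$ as maps of topological spaces. Hence $p_1^*=p_2^*$ on $H^k(X,\C)$ for $k<\lambda$, and this map is injective.

Both projections are algebraic, so they induce morphisms of mixed Hodge structures. A class of type $(a,b)$ on $X$ has type $(b,a)$ on $\overline X$. If it is nonzero, comparing the two images in $H^k(U,\C)$ gives $a=b$. This proves (1).

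For each $y\in X$, the restriction of $\mathcal D_i$ to $X\times\{y\}$ is a divisor in $|L_i|$ that avoids $y$. This proves (2).

For (3), consider the exact sequence
\[
 H^1(U,\Z)\longrightarrow\bigoplus_{i=1}^t\Z\,\mathcal D_i\longrightarrow H^2(X\times\overline X,\Z)\longrightarrow H^2(U,\Z).
\]
Since $\lambda>2$ and $X$ is simply connected, the first group vanishes and the last one injects into $H^2(\Delta,\Z)$. So the classes of the $\mathcal D_i$ form a basis of the kernel of the restriction to $\Delta$. This kernel consists of the classes $p_1^*\alpha-p_2^*\alpha$ with $\alpha\in H^2(X,\Z)=\Pic(X)$, and restricting them to $X\times\{y\}$ gives the statement.
\end{proof}

\subsection{Birationally superrigid manifolds}

We use the Noether--Fano criterion: a Fano manifold of Picard number one is birationally superrigid if and only if the pair $(X,\mathcal M)$ is canonical for every movable boundary $\mathcal M\sim_{\mathbb Q}-K_X$ \cite{CS}. So Theorem \ref{thm:rigid} follows from the next statement.

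\begin{proposition}
Let $X$ be an Einstein submanifold with $n\ge2$ and $\Pic(X)=\Z K_X$. Then there is a movable linear system $\mathcal M\subset|-K_X|$ such that $(X,\mathcal M)$ is not log canonical.
\end{proposition}

\begin{proof}
The determinant of $\Omega$ is a meromorphic section of $K_X\boxtimes K_{\overline X}$. By Lemma \ref{lem:det} its divisor is $-\lambda\operatorname{div}(P)$. So $R=1/\det\Omega$ is a holomorphic section of the dual bundle, and $\partial_{x_j}\partial_{\overline y_k}\log R=\lambda\Omega_{jk}$.

Fix a point $y\in X$ and coordinates around it. Let $R_0$ be the section $R(\cdot,\overline y)$ of $-K_X$, and let $R_k$ be its derivative with respect to $\overline y_k$, for $k=1,\dots,n$. The rational functions $\beta_k=R_k/R_0$ satisfy
\begin{equation}\label{eq:vol}
 d\beta_1\wedge\dots\wedge d\beta_n=\lambda^nR_0^{-1}.
\end{equation}
In particular they are algebraically independent. Let $\mathcal M$ be the linear system spanned by $R_0,\dots,R_n$. It is movable because every member of $|-K_X|$ is a prime divisor.

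The order of vanishing along the hyperplane at infinity is a valuation of $\C(\beta_1,\dots,\beta_n)$. Extend it to a divisorial valuation $v$ of $\C(X)$ with values in $\Z$, and let $e$ be its ramification index. Then $v(\beta_k)=-e$ for all $k$, and so $v(\mathcal M)=v(R_0)-e$.

The form on the left of \eqref{eq:vol} has a pole of order $n+1$ on the hyperplane at infinity. Its order along $v$ is thus $-(n+1)e+e-1=-ne-1$. The form on the right has order $A_X(v)-1-v(R_0)$, where $A_X(v)$ is the log discrepancy. Hence
\[
 A_X(v)-v(\mathcal M)=-ne+e<0,
\]
as stated.
\end{proof}

Theorem \ref{thm:rigid} applies for instance to the smooth hypersurfaces of degree $n+1$ in $\PP^{n+1}$ with $n\ge3$ \cite{dF}. It also applies to the smooth Fano complete intersections of index one, codimension $r$ and dimension $n\ge10r$, which are superrigid and K-stable \cite{Zhu}, and hence K\"ahler--Einstein.

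\end{document}
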